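\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}

\title[An integral test for the type problem]{The first eigenvalue, volume growth and an integral test for the type problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B_r$ be the sublevel sets of a $1$-Lipschitz exhaustion function on a complete Riemannian manifold $M$, and let $\mu(r)$ be the real dimension in which the Euclidean ball of radius $r$ has the same first Dirichlet eigenvalue as $B_r$. Carron, Chen and Xiong showed that a constant lower bound for $\mu(r)$ controls the volume growth and the type of $M$. We prove, with no assumption on the function $\mu$, that
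\[
|B_r|\geq c\,\cV(r),\qquad \cV(r):=\exp\int_{r_0}^r\mu(t)\frac{dt}{t},
\]
and that $M$ is hyperbolic if $\int^\infty r\,dr/\cV(r)<\infty$. Hardy type inequalities are obtained as well. For monotone lower bounds on $\mu$, the integral test is necessary and sufficient. In particular, the condition $r^2\lambda_1(B_r)\geq j_0^2+c/\log r$ forces hyperbolicity exactly when $c>J_1(j_0)^{-2}\approx3.710$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $(M,g)$ is a connected, complete, non-compact Riemannian manifold. It is \emph{hyperbolic} if it carries a non-constant negative subharmonic function, and \emph{parabolic} if it does not. Equivalently, $M$ is hyperbolic when some compact set has positive capacity (cf. \cite{Grigoryan}, Theorem 5.1). The type problem asks for geometric criteria that separate the two cases.

For parabolicity there is a sharp integral test, due to Karp, Varopoulos and Grigor'yan (see \cite{Grigoryan}). It suffices that the geodesic balls satisfy
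\begin{equation}\label{eq:KVG}
\int^{\infty}\frac{r\,dr}{|B(x_0,r)|}=\infty.
\end{equation}
Large volume does not imply hyperbolicity. Our aim is a counterpart of \eqref{eq:KVG} for hyperbolicity, in terms of the first eigenvalues of balls.

Fix a locally Lipschitz function $\rho\geq0$ on $M$ with $|\nabla\rho|\leq1$ a.e., whose sublevel sets $B_r:=\{\rho<r\}$ are precompact. Let $\lambda_1(B_r)$ be the infimum of $\int|\nabla u|^2dV/\int u^2dV$ over the non-zero $u\in\Lip_0(B_r)$, where $\Lip_0$ stands for compactly supported Lipschitz functions. For a real number $\mu>0$, the first eigenvalue of the ``$\mu$-dimensional unit ball'' is
\begin{equation}\label{eq:lambda_mu}
\lambda_\mu:=\inf_{\psi(1)=0}\frac{\int_0^1\psi'(s)^2s^{\mu-1}ds}{\int_0^1\psi(s)^2s^{\mu-1}ds}=j_{\mu/2-1}^2,
\end{equation}
$j_\nu$ being the first positive zero of the Bessel function $J_\nu$. The map $\mu\mapsto\lambda_\mu$ is an increasing diffeomorphism of $(0,\infty)$ (cf. Watson \cite{Watson}, Chapter XV).

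That spectral lower bounds force volume growth goes back to Cheng--Yau \cite{ChengYau} and Brooks \cite{Brooks}; see also Li--Wang \cite{LiWang}. These works concern the case $\inf_r\lambda_1(B_r)>0$. For quadratic decay, Chen--Xiong \cite{ChenXiong} proved that $M$ is hyperbolic if
\[
\Lambda_*:=\liminf_{r\to\infty}r^2\lambda_1(B_r)
\]
exceeds $18.624\ldots$, and Carron--Chen--Xiong \cite{CCX} found the optimal threshold $j_0^2$. More precisely, Theorem 1.1 of \cite{CCX} states that if $\lambda_1(B_r)\geq\lambda_\mu/r^2$ for a constant $\mu$ and all large $r$, then $|B_r|\gtrsim r^\mu$. If $\mu>2$, it also gives hyperbolicity and a Hardy inequality with weight $c/(1+\rho^2)$. The weight improves to the sharp one, $(\mu-2)^2/(4\rho^2)$, when the hypothesis holds for all $r>0$.

This theorem does not decide the type in the critical case $\Lambda_*=j_0^2$. It also gives nothing when $r^2\lambda_1(B_r)$ tends to zero along some sequence of radii, however sparse. We show that the constant $\mu$ may be replaced by an arbitrary function of $r$.

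\begin{theorem}\label{th:main}
Let $r_0>\inf_M\rho$, and let $\mu:[r_0,\infty)\to(0,\infty)$ be any measurable function with
\begin{equation}\label{eq:hyp}
\lambda_1(B_r)\geq\frac{\lambda_{\mu(r)}}{r^2},\qquad\forall\,r\geq r_0.
\end{equation}
Put
\[
\cV(r):=\exp\int_{r_0}^r\mu(t)\frac{dt}{t},\qquad \cG(r):=\int_r^\infty\frac{t\,dt}{\cV(t)}.
\]
\begin{itemize}
\item[$(1)$] For all $r\geq s\geq r_0$,
\begin{equation}\label{eq:volume}
\frac{|B_r|}{|B_s|}\geq e^{-2s\sqrt{\lambda_1(B_s)}}\,\frac{\cV(r)}{\cV(s)}.
\end{equation}
\item[$(2)$] $M$ is hyperbolic provided that
\begin{equation}\label{eq:test}
\int_{r_0}^\infty\frac{r\,dr}{\cV(r)}<\infty.
\end{equation}
\item[$(3)$] Suppose that \eqref{eq:test} holds and that $\mu$ is bounded. Let $W:=(\cG'/\cG)^2$ on $[r_0,\infty)$, and $W:=W(r_0)$ on $(-\infty,r_0)$. Then
\begin{equation}\label{eq:Hardy}
\int_MW(\rho)u^2dV\leq C\int_M|\nabla u|^2dV,\qquad\forall\,u\in\Lip_0(M),
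\end{equation}
where $C$ depends only on $\sup\mu$.
\end{itemize}
\end{theorem}

\begin{remark}
$(a)$ One can always define $\mu(r)$ by equality in \eqref{eq:hyp}. Thus the estimate $(1)$ and the test $(2)$ are available on every $M$.

$(b)$ For constant $\mu$ we have $\cV(r)=(r/r_0)^\mu$, and $W(t)=(\mu-2)^2/\max\{t,r_0\}^2$ if $\mu>2$. This recovers parts $(1)$ and $(2)$ of \cite[Theorem 1.1]{CCX}. For variable $\mu$ we do not determine the best constant in \eqref{eq:Hardy}, but the order of magnitude of $W$ cannot be improved (Example \ref{eg:Hardy}).
\end{remark}

The next result shows that Theorem \ref{th:main} is sharp for every non-increasing $\mu$, in every dimension.

\begin{proposition}\label{prop:sharp}
Let $n\geq2$, $r_0>0$, and let $\mu:[r_0,\infty)\to(0,\infty)$ be non-increasing. There is a complete rotationally symmetric metric on $\mathbb{R}^n$ whose geodesic balls about the origin satisfy \eqref{eq:hyp} and $|\partial B_r|\asymp\cV(r)/r$ for $r\geq r_0$. This metric is parabolic if \eqref{eq:test} fails, and $|B_r|\asymp\cV(r)$ if\/ $\inf\mu>0$.
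\end{proposition}

If $\mu$ is non-decreasing and \eqref{eq:test} fails, then $\mu\leq2$, and the parabolic manifold $\mathbb{R}^2$ satisfies \eqref{eq:hyp}. So for monotone $\mu$, \emph{condition \eqref{eq:hyp} forces hyperbolicity if and only if \eqref{eq:test} holds}. This locates the threshold in the critical case to every logarithmic order. We write $\log_l$ for the $l$-fold iterated logarithm.

\begin{corollary}\label{cor:critical}
Let $l\geq1$ and $c>0$. Suppose that for all large $r$,
\begin{equation}\label{eq:Bertrand}
r^2\lambda_1(B_r)\geq j_0^2+\frac1{J_1(j_0)^2}\left(\sum_{i=1}^{l-1}\frac1{\log_1r\cdots\log_ir}+\frac{c}{\log_1r\cdots\log_lr}\right).
\end{equation}
If $c>1$, then $M$ is hyperbolic and \eqref{eq:Hardy} holds with $W(t)\asymp(t\log_1t\cdots\log_lt)^{-2}$ at infinity. If $c\leq1$, there are parabolic examples in every dimension $n\geq2$.
\end{corollary}

We may also replace $\Lambda_*$ by an average. Set
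\[
\Lambda_{\rm av}:=\liminf_{r\to\infty}\left(\frac1{\log r}\int_{r_0}^r\sqrt{\lambda_1(B_t)}\,dt\right)^2\geq\Lambda_*.
\]

\begin{corollary}\label{cor:average}
If\/ $\Lambda_{\rm av}>\lambda_\nu$ for some $\nu>0$, then $|B_r|\geq r^\nu$ for all large $r$. If\/ $\Lambda_{\rm av}>j_0^2$, then $M$ is hyperbolic.
\end{corollary}

This criterion can apply even when $\Lambda_*=0$ (Example \ref{eg:necks}).

\subsection*{Comments}
As in \cite{CCX}, we push the volume forward by $\rho$ and test the eigenvalue with functions $u\,\phi(\rho)$. The proof in \cite{CCX} then averages the dilates of a single Bessel function, which ties it to one value of $\mu$. We use instead the iteration $\sigma\mapsto\int\sigma^2/\sigma'$. It is known from work on one-dimensional diffusions by Biane \cite{Biane} and Comtet--Tourigny \cite{CT}, where it produces a continued fraction for the Riccati equation. Here it converts the eigenvalue bound into the positivity of a tridiagonal matrix.

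The new ingredient is a monotonicity formula for the iterates, in which the dimension is selected at each radius by minimization (Lemma \ref{lm:key} and Proposition \ref{prop:line}). Two other tools are borrowed: the tridiagonal approach to Bessel zeros (cf. Ismail--Muldoon \cite{IM}), and the commutation of a birth--death generator with the discrete gradient (cf. Chafa\"i--Joulin \cite{CJ}).

\section{Proof of Theorem \ref{th:main}}

Let $f:(0,\infty)\to(0,\infty)$ be the inverse of $\mu\mapsto\sqrt{\lambda_\mu}$. Then \eqref{eq:hyp} reads $\mu(r)\leq f\big(r\sqrt{\lambda_1(B_r)}\big)$.

\subsection{Bessel sequences}\label{subsec:Bessel}

In this subsection $x>0$ is a parameter, $\mu$ is the number $f(x)$, and sequences are indexed by $i\geq0$. Set
\[
d_i:=\mu+2i,\qquad a_i:=\frac{J_{\mu/2+i}(x)}{\big(\sum_{l\geq0}J_{\mu/2+l}(x)^2\big)^{1/2}},\qquad a_{-1}:=0.
\]
Since $x=j_{\mu/2-1}$ and $j_\nu$ increases with $\nu$, we have $a_i>0$. The recurrence for Bessel functions gives $x(a_{i-1}+a_{i+1})=d_ia_i$. With $\alpha_i:=xa_{i-1}/a_i$ and $\beta_i:=xa_{i+1}/a_i$, this becomes
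\begin{equation}\label{eq:rec}
\alpha_i+\beta_i=d_i,\qquad\beta_i\alpha_{i+1}=x^2,\qquad\alpha_0=0,\qquad\beta_0=\mu.
\end{equation}
We also put
\[
N:=\sum ia_i^2,\qquad D:=\sum d_ia_i^2=\mu+2N=2x\sum a_ia_{i+1},\qquad p_i:=\frac{2xa_ia_{i+1}}{D}.
\]
Thus $\sum p_i=1$, and we write $\E F:=\sum p_iF_i$.

\begin{lemma}\label{lm:beta}
The sequence $\beta$ is decreasing and convex, and $\beta_i\leq x^2/(2i+2)$. Moreover,
\begin{equation}\label{eq:elementary}
a_i\leq\frac{(x/2)^i}{i!},\qquad\mu\leq\min\Big\{2x,\frac{x^2}2\Big\},\qquad x^2\leq\frac{\mu(\mu+4)}2.
\end{equation}
\end{lemma}

\begin{proof}
Consider the self-adjoint operator $(H\xi)_i=d_i\xi_i-x(\xi_{i-1}+\xi_{i+1})$ on $\ell^2$, where $\xi_{-1}=0$. It is nonnegative, because $2x\xi_i\xi_{i+1}\leq\beta_i\xi_i^2+\alpha_{i+1}\xi_{i+1}^2$. Let $\mathbf e=(1,0,0,\dots)$. The vector $\xi=(a_{i+1},a_{i+2},\dots)$ solves $(H+2i+2)\xi=xa_i\mathbf e$, so
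\[
\beta_i=x^2\big\langle(H+2i+2)^{-1}\mathbf e,\mathbf e\big\rangle.
\]
The spectral theorem gives the assertions on $\beta$. These imply the bound on $a_i$ and $\mu\leq x^2/2$. Next, $\mu\leq D\leq2x$ by the Cauchy--Schwarz inequality. For the last bound, take $\psi=1-s^2$ in \eqref{eq:lambda_mu}.
\end{proof}

Call a sequence \emph{tempered} if it grows at most polynomially. Define
\[
(\nabla F)_i:=F_{i+1}-F_i,\qquad(\nabla^*F)_i:=\alpha_iF_{i-1}-\beta_iF_i,\qquad L:=\nabla\nabla^*.
\]
For tempered $F$ and $G$, summation by parts gives
\begin{equation}\label{eq:parts}
\sum a_i^2\,G_i(\nabla^*F)_i=\frac D2\,\E(F\,\nabla G).
\end{equation}
Hence the bilinear form $\E(F\,LG)$ is symmetric and nonnegative. Explicitly,
\[
(LF)_i=\alpha_i(F_i-F_{i-1})+\beta_{i+1}(F_i-F_{i+1})+U_iF_i,
\]
where
\begin{equation}\label{eq:U}
U_i:=(L1)_i=2+2(\beta_i-\beta_{i+1})=2(\alpha_{i+1}-\alpha_i)-2.
\end{equation}
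By Lemma \ref{lm:beta}, $U$ is non-increasing, $U\geq2$, and $U_0=2x^2/\mu-2\leq\mu+2$.

\begin{lemma}\label{lm:L}
\begin{itemize}
\item[$(1)$] Let $F$ be tempered. If $LF\geq0$, then $F\geq0$. If $LF$ is nonnegative and non-decreasing, then so is $F$.
\item[$(2)$] With $h_i:=2i+3$, we have
\begin{equation}\label{eq:identities}
\nabla^*U=2d-2x^2\mathbf e,\qquad LU=4+2x^2\mathbf e,\qquad(L^2h)_i=32i+12(\mu+2)-6U_i.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(1) The sequence $Z_i=(1+1/\mu)^i$ satisfies $LZ>0$, since $\beta_{i+1}\leq\mu$ and $U\geq2$. For $\varepsilon>0$, the sequence $F+\varepsilon Z$ tends to $+\infty$ and $L(F+\varepsilon Z)>0$, so it has no negative minimum. Letting $\varepsilon\to0$ gives $F\geq0$.

For the second claim, $G=\nabla F$ satisfies
\[
\alpha_i(G_i-G_{i-1})+\beta_{i+2}(G_i-G_{i+1})+\widetilde U_iG_i=(\nabla LF)_i+(U_i-U_{i+1})F_i\geq0,
\]
where $\widetilde U_i=U_{i+1}+\alpha_{i+1}-\alpha_i+\beta_{i+1}-\beta_{i+2}\geq2$. The same argument shows $G\geq0$.

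(2) Let $w_i=2x^2-2\alpha_i\beta_i$. By \eqref{eq:rec} and \eqref{eq:U},
\[
\beta_iU_i=w_i-2\beta_i\quad(i\geq0),\qquad\alpha_iU_{i-1}=w_i+2\alpha_i\quad(i\geq1).
\]
The first two identities follow. Now let $z_i=\alpha_i-\beta_i$, so that $\nabla z=U$. Then $(\nabla^*h)_i=2(i+1)z_i-d_i$, and
\[
(Lh)_i=2(i+2)U_i+2z_i-2=2(i+1)U_i+2z_{i+1}-2.
\]
Using the second expression for $(Lh)_{i-1}$ and the first for $(Lh)_i$, we find
\begin{align*}
(\nabla^*Lh)_i&=2i(w_i+2\alpha_i)-2(i+2)(w_i-2\beta_i)+2z_i(z_i-1)\\
&=2d_i^2+4(i+1)d_i-6z_i-8x^2.
\end{align*}
Applying $\nabla$ gives the third identity.
\end{proof}

We now let $x$ vary, and denote $d/dx$ by a prime. The power series of $J_\nu$ shows that $b_i:=xa_i'/a_i=O(i+1)$, locally uniformly in $x$. Together with \eqref{eq:elementary}, this justifies the termwise differentiations below. Define
\begin{equation}\label{eq:R}
T_i:=\sum_{l>i}a_l^2,\qquad R_i:=\frac{T_i'}{4a_ia_{i+1}},\qquad\varrho:=\E R.
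\end{equation}
The sequence $R$ is tempered, because $xT_i'=2\sum_{l>i}b_la_l^2$ and $a_{l+1}/a_l\to0$.

\begin{lemma}\label{lm:R}
\begin{itemize}
\item[$(1)$] We have $0\leq R_i\leq1/4$, $\varrho>0$, and
\begin{equation}\label{eq:derivatives}
xf'=D=x^2a_0^2,\qquad xN'=2D\varrho,\qquad xD'=D(1+4\varrho).
\end{equation}
\item[$(2)$] $\E(R^2)\leq\dfrac{D}{2N}\,\varrho^2$.
\item[$(3)$] For every $y>0$, we have $\dfrac{xD}{y}-2N\leq\dfrac{\mu^2}{f(y)}$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Put $B=\frac12\nabla b$. Differentiating $\alpha_i+\beta_i=d_i$ gives $2\nabla^*B=d-xf'$. With $T_{-1}=1$, we also have
\[
a_i^2(\nabla^*R)_i=\frac x4(T_{i-1}'-T_i')=\frac12a_i^2b_i.
\]
Therefore
\[
LR=B,\qquad LB=1.
\]
By Lemma \ref{lm:L}, $B$ and $R$ are nonnegative and non-decreasing, and $\varrho>0$ as $R\not\equiv0$. Since $L(\frac12-B)\geq0$ and $L^2(\frac14-R)\geq0$, we also get $B\leq\frac12$ and $R\leq\frac14$.

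Taking $G=1$ and $F=B$ or $F=U$ in \eqref{eq:parts}, we obtain $xf'=D=x^2a_0^2$. The other two formulas follow from $N=\sum T_i$ and $D=\mu+2N$.

(2) Let $\tau:=\sum(2i+1)p_i$. The recurrence gives $\sum id_ia_i^2=D\tau/2$. So \eqref{eq:parts} with $G_i=i$ yields
\begin{equation}\label{eq:means}
\E U=2\tau,\qquad\E B=\frac\tau2-N.
\end{equation}
We have $p_0=2\mu a_0^2/D=2\mu/x^2$. The symmetry of $L$ and \eqref{eq:identities} then give
\begin{equation}\label{eq:means2}
\E(U^2)=\E(LU)=4(\mu+1),\qquad1=\E(L^2R)=\E(R\,LU)=4\varrho+4\mu R_0.
\end{equation}
In particular $\tau^2\leq\mu+1$. The Cauchy--Schwarz inequality for the form $\E(F\,LG)$, applied to $1$ and $B$, gives $\E U\cdot\E B\geq1$. By \eqref{eq:means} this means $2N\leq\tau-1/\tau$, whence
\begin{equation}\label{eq:tau}
2N\tau\leq\mu.
\end{equation}

By \eqref{eq:identities}, $L^2\big(h-6(\mu+2)R\big)_i=32i+6(\mu+2-U_i)$, which is nonnegative and non-decreasing. Applying Lemma \ref{lm:L}/(1) twice, we see that $G:=\nabla R$ satisfies
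\[
0\leq G_i\leq\ell:=\frac1{3(\mu+2)}.
\]
Let $F_j:=R_j-R_0=\sum_{i<j}G_i$. Then $F_j^2\leq\ell\sum_{i<j}G_i\big(2(j-i-1)+1\big)$.

The ratio $p_{j+1}/p_j=\beta_j\beta_{j+1}/x^2$ decreases, so $p_{l+j}/p_j$ is non-increasing in $j$ for each $l$. Chebyshev's inequality for oppositely ordered sequences gives
\[
\sum_{j\geq0}(2j+1)p_{l+j}\leq\tau\sum_{j\geq0}p_{l+j}.
\]
Using this with $l=i+1$, we get $\E(F^2)\leq\ell\tau\sum_iG_i\sum_{j>i}p_j=\ell\tau\,\E F$. On the other hand, \eqref{eq:means2} implies
\[
(\mu+1)\E F\leq(\mu+1)\varrho-\mu R_0=(\mu+2)\varrho-\tfrac14\leq(\mu+2)^2\varrho^2.
\]
Combining these estimates with \eqref{eq:tau}, we conclude that
\[
\E(R^2)-\varrho^2\leq\E(F^2)\leq\frac{\mu+2}{3(\mu+1)}\,\tau\varrho^2\leq\frac{\mu}{2N}\varrho^2.
\]
This proves (2), as $D=\mu+2N$.

(3) We first show that $\varrho\leq N/\mu$. Since $\E(RU)=\E(LR)=\E B$,
\[
\tau+2=\E h=\E(R\,L^2h)\geq12(\mu+2)\varrho-6\,\E B.
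\]
With \eqref{eq:means} and $B\leq\frac12$, this gives $6(\mu+2)\varrho\leq N+3$. So it suffices to check that $N\geq3\mu/(5\mu+12)$. Indeed, by \eqref{eq:elementary},
\[
N\geq1-a_0^2\geq\frac{a_1^2}{a_0^2+a_1^2}=\frac{\mu^2}{x^2+\mu^2}\geq\frac{2\mu}{3\mu+4}\geq\frac{3\mu}{5\mu+12}.
\]

The derivative of $z\mapsto1/f(1/z)$ at $z=1/x$ equals $xD/\mu^2$. By \eqref{eq:derivatives},
\[
x\Big(\log\frac{xD}{\mu^2}\Big)'=2+4\varrho-\frac{2D}\mu=4\Big(\varrho-\frac N\mu\Big)\leq0.
\]
Hence $1/f(1/z)$ is a convex function of $z$. Its tangent line at $1/x$ gives
\[
\frac1{f(y)}\geq\frac1\mu+\frac{xD}{\mu^2}\Big(\frac1y-\frac1x\Big),
\]
which is (3).
\end{proof}

The next lemma is what allows the dimension to vary. Its weights $a_i$ are attached to $x$, while its conclusion involves $f(y)$.

\begin{lemma}\label{lm:key}
Let $x,y>0$. Let $\theta_i>0$ satisfy
\begin{equation}\label{eq:Jacobi}
2y\sum\xi_i\xi_{i+1}\leq\sum\theta_i\xi_i^2
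\end{equation}
for all finitely supported $\xi$. Suppose that $\eta_i:=\frac12\log\frac{\theta_i\theta_{i+1}}{d_id_{i+1}}$ is tempered and that $(y-x)\,\E(R\eta)\leq0$. Then
\[
\sum(\theta_i-2i)a_i^2\geq f(y),
\]
where the sum may be $+\infty$.
\end{lemma}

\begin{proof}
We claim that for $c>0$, $v\geq0$ and $s\in\mathbb{R}$,
\begin{equation}\label{eq:pointwise}
e^s+c^2e^{-s}-(1-c^2)vs\geq1+c^2-(1-c)^2(1-v)^2.
\end{equation}
Let $\varphi(v)$ be the minimum of the left-hand side over $s$. It is attained where $e^s-c^2e^{-s}=(1-c^2)v$. Hence
\[
\varphi(0)=2c,\quad\varphi(1)=1+c^2,\quad\varphi'(1)=0,\quad\varphi''(v)=-\frac{(1-c^2)^2}{\sqrt{(1-c^2)^2v^2+4c^2}}.
\]
So the right-hand side of \eqref{eq:pointwise} is the Hermite interpolant of $\varphi$ at the nodes $0,1,1$. The error is $\frac16\varphi'''(\zeta)v(v-1)^2$ for some $\zeta\geq0$. Since $\varphi'''\geq0$ on $[0,\infty)$, the claim follows.

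Put $P=\E e^{\eta}$ and $Q=\E e^{-\eta}$. Applying \eqref{eq:Jacobi} to truncations of $\xi_i=a_i\sqrt{d_i/\theta_i}$, we get $Q\leq x/y$. The recurrence gives
\[
\sum\theta_ia_i^2=x\sum a_ia_{i+1}\Big(\frac{\theta_i}{d_i}+\frac{\theta_{i+1}}{d_{i+1}}\Big)\geq DP.
\]
Now choose $c=f(y)/\mu$, $\delta=2N/D$ and $v_i=\delta R_i/\varrho$. Lemma \ref{lm:R}/(2) gives $\E\big((1-v)^2\big)\leq1-\delta$. Also $(1-c^2)\E(v\eta)\geq0$, because $c-1$ has the sign of $y-x$. Averaging \eqref{eq:pointwise} with $(v,s)=(v_i,\eta_i)$, we obtain
\[
(P-\delta)+c^2(Q-\delta)\geq2c(1-\delta).
\]
Multiplying by $D$ and using Lemma \ref{lm:R}/(3), we arrive at
\[
\sum(\theta_i-2i)a_i^2\geq DP-2N\geq2c\mu-c^2\Big(\frac{xD}y-2N\Big)\geq2c\mu-\frac{c^2\mu^2}{f(y)}=f(y).\qedhere
\]
\end{proof}

\subsection{The volume growth}

By a \emph{string} on $[r_0,\infty)$ we mean a $C^1$ function $\sigma$ with $\sigma>0$ and $\sigma'>0$. The measure $d\sigma$ has density $\sigma'$, together with an atom of mass $\sigma(r_0)$ at $r_0$. Let $k:[r_0,\infty)\to(0,\infty)$ be non-increasing. We call $\sigma$ \emph{$k$-admissible} if
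\begin{equation}\label{eq:admissible}
k(r)^2\int\phi^2d\sigma\leq\int_{r_0}^\infty\phi'^2\sigma'\,dt
\end{equation}
for every $r>r_0$ and every Lipschitz function $\phi$ on $[r_0,\infty)$ that vanishes on $[r,\infty)$.

\begin{proposition}\label{prop:line}
If $\sigma$ is a $k$-admissible string on $[0,\infty)$, then
\[
\log\frac{\sigma(r)}{\sigma(0)}\geq\int_0^rf\big(tk(t)\big)\frac{dt}t,\qquad\forall\,r>0.
\]
\end{proposition}

\begin{proof}
Set
\[
\sigma_0:=\sigma,\qquad\sigma_{i+1}(t):=\int_0^t\frac{\sigma_i^2}{\sigma_i'}\,ds.
\]
By induction, $\sigma_i'\asymp t^{2i-2}$ and $\sigma_i\asymp t^{2i-1}$ as $t\to0$ for each $i\geq1$, so these functions are well defined. For $t>0$ put
\[
y(t):=tk(t),\qquad\theta_i(t):=\frac{t\sigma_i'(t)}{\sigma_i(t)},\qquad v_i(t):=\log\frac{\sigma_i(t)}{t^{2i}}.
\]
Then
\begin{equation}\label{eq:v_theta}
\theta_i\theta_{i+1}=t^2\sigma_i/\sigma_{i+1}=e^{v_i-v_{i+1}}.
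\end{equation}

\emph{Step 1. For each $t>0$, the numbers $\theta_i(t)$ and $y(t)$ satisfy \eqref{eq:Jacobi}.}
Fix $0<\kappa<k(t)$. Let $\phi_0$ solve the linear equation
\[
\sigma'(s)\phi_0'(s)=-\kappa^2\int_{[0,s]}\phi_0\,d\sigma,\qquad\phi_0(0)=1.
\]
If $\phi_0$ had a zero in $(0,t]$, then cutting it off there would give a test function with Rayleigh quotient $\kappa^2$, contrary to \eqref{eq:admissible}. So $\phi_0>0$ on $[0,t]$. The successive averages
\[
\phi_{i+1}(s):=\frac1{\sigma_i(s)}\int_{[0,s]}\phi_i\,d\sigma_i
\]
are therefore positive and bounded on $(0,t]$.

We claim that $\sigma_i'\phi_i'=-\kappa^2\sigma_i\phi_{i+1}$. This holds for $i=0$. Suppose it holds for $i$. The function
\[
\sigma_{i+1}'\phi_{i+1}'=\sigma_i(\phi_i-\phi_{i+1})
\]
tends to $0$ at the origin, and its derivative is $\sigma_i\phi_i'=-\kappa^2\sigma_{i+1}'\phi_{i+1}$. Integration gives the claim for $i+1$, together with the identity
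\[
\sigma_i(\phi_{i+1}-\phi_i)=\kappa^2\sigma_{i+1}\phi_{i+2}.
\]
Thus $g_i:=\phi_i(t)/\phi_{i+1}(t)$ lies in $(0,1)$, and $(t\kappa)^2=(1-g_i)\theta_i\cdot g_{i+1}\theta_{i+1}$ by \eqref{eq:v_theta}. Hence
\[
2t\kappa\,\xi_i\xi_{i+1}\leq(1-g_i)\theta_i\xi_i^2+g_{i+1}\theta_{i+1}\xi_{i+1}^2.
\]
Summing over $i$ and letting $\kappa\to k(t)$ gives \eqref{eq:Jacobi}. We also get $\theta_i\theta_{i+1}\geq y(t)^2$.

\emph{Step 2. Bounds on $v_i$.}
The last inequality says that $v_{i+1}\leq v_i-2\log y(t)$. For a lower bound, let $0<s<t$. By the Cauchy--Schwarz inequality,
\[
(t-s)^2\leq\int_s^t\frac{\sigma_i^2}{\sigma_i'}\int_s^t\frac{\sigma_i'}{\sigma_i^2}\leq\frac{\sigma_{i+1}(t)}{\sigma_i(s)}.
\]
Iterating with steps of length $t/i$ gives $\sigma_i(t)\geq(t/i)^{2i-2}\sigma_1(t/i)$. So, with $c:=\min_{[0,r]}\sigma_1'>0$,
\begin{equation}\label{eq:v_lower}
v_i(t)\geq\log(c/t)-2i\log i,\qquad i\geq1,\ 0<t\leq r.
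\end{equation}
In particular $v_i(t)=O(1+i^2)$, locally uniformly in $t\in(0,r]$.

\emph{Step 3. The monotonicity formula.}
Regard $a_i$, $d_i$ and $T_i$ as functions of $x$, and define
\[
K(x):=\int_0^x\sum_iT_i'\log(d_id_{i+1}),\qquad\cF(x,t):=\sum_ia_i(x)^2v_i(t)+K(x).
\]
Lemma \ref{lm:R}/(1) gives $0\leq T_i'\leq a_ia_{i+1}$, and \eqref{eq:elementary} gives $d_0\asymp x^2$ near $x=0$. So $K$ is well defined and $K(0+)=0$. By Step 2 and \eqref{eq:elementary}, $\cF$ is continuous, and it is $C^1$ in $x$. Summation by parts, \eqref{eq:v_theta} and \eqref{eq:R} yield
\begin{equation}\label{eq:dF}
\partial_x\cF=-\sum_iT_i'\log\frac{\theta_i\theta_{i+1}}{d_id_{i+1}}=-\frac{4D}x\,\E(R\eta).
\end{equation}
Here $\eta$ is as in Lemma \ref{lm:key}, and it is tempered by Step 2.

Let $0<t_0<r$, $X:=rk(0)$ and $0<\varepsilon<t_0k(r)$. Then $y(t)\in[\varepsilon,X]$ for $t\in[t_0,r]$. Consider the continuous function
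\[
\cF_*(t):=\min_{\varepsilon\leq x\leq X}\cF(x,t).
\]
Fix $t\in(t_0,r]$, and let $x$ be a minimizer for this $t$. Whether or not $x$ is an endpoint, we have $(y(t)-x)\,\partial_x\cF(x,t)\geq0$. By \eqref{eq:dF} and Step 1, Lemma \ref{lm:key} applies. Each $\log\sigma_i$ is increasing, so Fatou's lemma gives
\[
\liminf_{s\uparrow t}\frac{\cF_*(t)-\cF_*(s)}{t-s}\geq\liminf_{s\uparrow t}\frac{\cF(x,t)-\cF(x,s)}{t-s}\geq\frac1t\sum(\theta_i-2i)a_i^2\geq\frac{f(y(t))}t.
\]
Thus the continuous function $\cF_*(t)-\int_{t_0}^tf(y(s))\,ds/s$ has nonnegative lower left Dini derivative outside the countable set where $k$ jumps. It is therefore non-decreasing.

\emph{Step 4. The end points.}
We have $\cF_*(r)\leq\cF(\varepsilon,r)$, and $\cF(\varepsilon,r)\to\log\sigma(r)$ as $\varepsilon\to0$. So Step 3 gives
\begin{equation}\label{eq:almost}
\log\sigma(r)\geq\inf_{0<x\leq X}\cF(x,t_0)+\int_{t_0}^rf(y(t))\frac{dt}t.
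\end{equation}
By \eqref{eq:v_lower} and $v_0\geq\log\sigma(0)$,
\[
\cF(x,t_0)-\log\sigma(0)\geq T_0(x)\log\frac{c}{t_0\sigma(0)}+\Big(K(x)-2\sum_{i\geq1}a_i(x)^2\,i\log i\Big).
\]
The term in parentheses is bounded on $(0,X]$ and tends to $0$ as $x\to0$. The function $T_0$ is positive and continuous, and the logarithm multiplying it tends to $+\infty$ as $t_0\to0$. Hence
\[
\liminf_{t_0\to0}\ \inf_{0<x\leq X}\cF(x,t_0)\geq\log\sigma(0).
\]
Letting $t_0\to0$ in \eqref{eq:almost} completes the proof.
\end{proof}

\begin{corollary}\label{cor:line}
If $\sigma$ is a $k$-admissible string on $[r_0,\infty)$ with $r_0>0$, then
\[
\log\frac{\sigma(r)}{\sigma(s)}\geq\int_s^rf\big(tk(t)\big)\frac{dt}t-2sk(s),\qquad\forall\,r\geq s\geq r_0.
\]
\end{corollary}

\begin{proof}
The restriction of $\sigma$ to $[s,\infty)$ is $k$-admissible, as one sees by taking $\phi$ constant on $[r_0,s]$. After a translation, Proposition \ref{prop:line} gives
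\[
\log\frac{\sigma(r)}{\sigma(s)}\geq\int_s^r\frac{f((t-s)k(t))}{t-s}\,dt.
\]
By \eqref{eq:derivatives}, $(f(x)/x)'=2N(x)/x^2$ and $N$ is increasing. So
\[
\frac{f(tk(t))}t-\frac{f((t-s)k(t))}{t-s}=\int_{t-s}^t\frac{2N(zk(t))}{z^2}dz\leq\int_{t-s}^t\frac{2N(zk(s))}{z^2}dz.
\]
By Fubini's theorem, the integral of the right-hand side over $t>s$ is at most
\[
sk(s)\int_0^\infty\frac{2N(x)}{x^2}dx\leq sk(s)\sup_{x>0}\frac{f(x)}x\leq2sk(s).\qedhere
\]
\end{proof}

To produce strings from $M$, we smooth measures by moving mass to the right. Let $\chi_\varepsilon(b):=\varepsilon^{-2}be^{-b/\varepsilon}$ for $b\geq0$, and $\chi_\varepsilon(b):=0$ for $b<0$. If $\nu$ is a locally finite measure on $[0,\infty)$, then $\nu*\chi_\varepsilon$ is a continuous function. It is positive on $[r_0,\infty)$ when $\nu([0,r_0))>0$.

\begin{proof}[Proof of Theorem \ref{th:main}/(1)]
Let $k(r)=\sqrt{\lambda_1(B_r)}$, $\nu=\rho_\#(dV)$ and $\sigma^\varepsilon(t)=\int_0^t\nu*\chi_\varepsilon$. Take $\phi\in C^1(\mathbb{R})$ constant on $(-\infty,r_0]$ and vanishing near $[r,\infty)$. For every $b\geq0$ we have $\phi(\rho+b)\in\Lip_0(B_r)$. Since $|\nabla\rho|\leq1$,
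\[
k(r)^2\int\phi(t+b)^2d\nu(t)\leq\int\phi'(t+b)^2d\nu(t).
\]
Integrating against $\chi_\varepsilon(b)\,db$ gives \eqref{eq:admissible} for $\sigma^\varepsilon$ and such $\phi$. By density, the string $\sigma^\varepsilon$ on $[r_0,\infty)$ is $k$-admissible. As $\varepsilon\to0$, we have $\sigma^\varepsilon(t)\to\nu([0,t))=|B_t|$. Since $f(tk(t))\geq\mu(t)$, Corollary \ref{cor:line} gives \eqref{eq:volume}.
\end{proof}

\subsection{Hyperbolicity and the Hardy type inequality}

We first estimate $\int dt/\sigma'$ for an admissible string.

\begin{lemma}\label{lm:resistance}
Let $\sigma$ be a $k$-admissible string on $[r_0,\infty)$, and suppose that $\mu(t)\leq f(tk(t))$ for $t\geq r_0$. Then for $r\geq s\geq r_0$,
\[
\sigma(s)\int_r^\infty\frac{dt}{\sigma'}\leq e^{2sk(s)+1/4}\big(8rk(r)+11\big)\,\cV(s)\,\cG(r).
\]
\end{lemma}

\begin{proof}
For $r_0\leq a<b$, test \eqref{eq:admissible} with the function equal to $\int_{\max\{t,a\}}^b1/\sigma'$ for $t\leq b$. This gives
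\begin{equation}\label{eq:test_function}
\sigma(a)\int_a^b\frac{dt}{\sigma'}\leq\frac1{k(b)^2}.
\end{equation}
For $j\geq0$ let
\[
t_j:=\sup\Big(\{r\}\cup\big\{t\in[r,2^jr]:k(t)\geq(2^jr)^{-1}\big\}\Big).
\]
Then $t_0=r$, and $t_j$ is non-decreasing and tends to infinity. Letting $b\uparrow t_{j+1}$ in \eqref{eq:test_function}, we get
\[
\sigma(t_j)\int_{t_j}^{t_{j+1}}\frac{dt}{\sigma'}\leq4^{j+1}r^2.
\]
On $(t_j,2^jr)$ we have $\mu(t)\leq\frac12t^2k(t)^2\leq\frac12t^2(2^jr)^{-2}$ by \eqref{eq:elementary}. So $\cV(2^jr)\leq e^{1/4}\cV(t_j)$. Bounding $\sigma(t_j)$ from below by Corollary \ref{cor:line}, we obtain
\[
\sigma(s)\int_r^\infty\frac{dt}{\sigma'}\leq e^{2sk(s)+1/4}\,\cV(s)\sum_{j\geq0}\frac{4^{j+1}r^2}{\cV(2^jr)}.
\]
Since $\cV$ increases, the term of index $j\geq1$ is at most $\frac{32}3\int_{2^{j-1}r}^{2^jr}t\,dt/\cV(t)$. For $j=0$, note that $\mu(t)/t\leq2k(r)$ when $t\geq r$. Hence $\cV(t)\leq\cV(r)e^{2k(r)(t-r)}$, which gives $4r^2/\cV(r)\leq8rk(r)\,\cG(r)$.
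\end{proof}

The next lemma carries Hardy inequalities from strings back to $M$, with the same constant.

\begin{lemma}\label{lm:transfer}
Let $k$ be positive and non-increasing, with $k(r)^2\leq\lambda_1(B_r)$ for $r\geq r_0$. Let $W:\mathbb{R}\to[0,\infty)$ be bounded, lower semicontinuous, and equal to a constant $W_0>0$ on $(-\infty,r_0)$. Suppose that
\begin{equation}\label{eq:Hardy_line}
W_0\,\sigma(r_0)\psi(r_0)^2+\int_{r_0}^\infty W\psi^2\sigma'\,dt\leq A\int_{r_0}^\infty\psi'^2\sigma'\,dt
\end{equation}
for every $k$-admissible string $\sigma$ on $[r_0,\infty)$ and every Lipschitz function $\psi$ vanishing near $+\infty$. Then
\[
\int_MW(\rho)u^2dV\leq A\int_M|\nabla u|^2dV,\qquad\forall\,u\in\Lip_0(M).
\]
\end{lemma}

\begin{proof}
Let $\Omega\supset B_{r_0}$ be a connected precompact open set. Let $\gamma$ be the infimum of $\int|\nabla u|^2dV/\int W(\rho)u^2dV$ over $H_0^1(\Omega)$. We must show that $A\gamma\geq1$.

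By Rellich's theorem, the infimum is attained at some $u\geq0$. This function solves $-\Delta u=\gamma W(\rho)u$ in $\Omega$, and so it is positive there. Testing the equation with $u\zeta^2$, for a Lipschitz function $\zeta$, gives
\[
\int|\nabla(u\zeta)|^2dV=\int u^2|\nabla\zeta|^2dV+\gamma\int W(\rho)u^2\zeta^2dV.
\]
Define
\[
\nu:=\rho_\#(u^2dV),\quad m:=\nu*\chi_\varepsilon,\quad q:=(\gamma W\nu)*\chi_\varepsilon,\quad\mathcal E(\phi):=\int_{\mathbb R}(\phi'^2m+\phi^2q)\,dt.
\]
Take $\zeta=\phi(\rho+b)$ and integrate in $b$, as in the proof of Theorem \ref{th:main}/(1). We obtain
\begin{equation}\label{eq:perturbed}
k(r)^2\int_{\mathbb R}\phi^2m\,dt\leq\mathcal E(\phi)
\end{equation}
for every Lipschitz $\phi$ that is constant on $(-\infty,r_0]$ and vanishes on $[r,\infty)$.

We remove $q$ by a ground state substitution. Let $h=1$ on $(-\infty,r_0]$, and continue it as the solution of $m(t)h'(t)=\int_{-\infty}^tqh$ for $t>r_0$. Then $h\geq1$. For $\phi$ as above and $\psi=\phi/h$, integration by parts gives
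\[
\mathcal E(\phi)=\int_{r_0}^\infty\psi'^2h^2m\,dt.
\]
So \eqref{eq:perturbed} says that the string $\sigma(t):=\int_{-\infty}^th^2m$ on $[r_0,\infty)$ is $k$-admissible. For this string, \eqref{eq:Hardy_line} reads $\int_{\mathbb R}W\phi^2m\leq A\,\mathcal E(\phi)$. Since $m$ is integrable, we may let $\phi$ increase to $1$ through cut-off functions, and we get
\[
\int_{\mathbb R}W\cdot(\nu*\chi_\varepsilon)\,dt\leq A\int_{\mathbb R}q\,dt=A\gamma\int W\,d\nu.
\]
By Fatou's lemma, the lower limit of the left-hand side as $\varepsilon\to0$ is at least $\int W\,d\nu>0$. Hence $A\gamma\geq1$.
\end{proof}

We shall also use Muckenhoupt's criterion \cite{Muckenhoupt}. For a measure $\omega$ and a positive function $m$ on $[r_0,\infty)$, and for Lipschitz $\psi$ vanishing near $+\infty$, it states that
\begin{equation}\label{eq:Muck}
\int\psi^2d\omega\leq4\sup_{r\geq r_0}\Big(\omega([r_0,r])\int_r^\infty\frac{dt}m\Big)\int_{r_0}^\infty\psi'^2m\,dt.
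\end{equation}
The same holds on a bounded interval, for $\psi$ vanishing at the right end point.

\begin{proof}[Proof of Theorem \ref{th:main}/(2)(3)]
(2) Take $k(r)=\sqrt{\lambda_1(B_r)}$. By Lemma \ref{lm:resistance} and \eqref{eq:test}, there is $A<\infty$ such that $\sigma(r_0)\int_{r_0}^\infty dt/\sigma'\leq A$ for all $k$-admissible strings. The Cauchy--Schwarz inequality then gives \eqref{eq:Hardy_line} for the indicator function of $(-\infty,r_0)$. By Lemma \ref{lm:transfer},
\[
\int_{B_{r_0}}u^2dV\leq A\int_M|\nabla u|^2dV,\qquad\forall\,u\in\Lip_0(M).
\]
So $\overline{B_{r_0}}$ has capacity at least $|B_{r_0}|/A>0$, and $M$ is hyperbolic.

(3) Let $\bar\mu=\sup\mu$; by \eqref{eq:test}, $\bar\mu>2$. Take $k(r)^2=\min\{\lambda_1(B_r),\lambda_{\bar\mu}/r^2\}$. Then $\mu(r)\leq f(rk(r))\leq\bar\mu$. Lemma \ref{lm:resistance} gives a constant $C_1=C_1(\bar\mu)$ such that
\begin{equation}\label{eq:two_scale}
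\sigma(s)\int_r^\infty\frac{dt}{\sigma'}\leq C_1\cV(s)\cG(r),\qquad r\geq s\geq r_0,
\end{equation}
for all $k$-admissible strings. We also have
\[
\cV(t)\cG(t)\geq\int_t^\infty s\,(t/s)^{\bar\mu}ds\geq t^2/\bar\mu.
\]
Since $W=t^2/(\cV\cG)^2$, it follows that a.e. on $[r_0,\infty)$,
\[
W\leq\frac{\bar\mu^2}{t^2},\qquad W\cV\cG\leq\bar\mu,\qquad-W'\leq\frac{2\bar\mu W}t,\qquad\frac{W\cV}t=\Big(\frac1\cG\Big)'.
\]
Integrating by parts and using \eqref{eq:two_scale}, we get
\begin{align*}
\int_{[r_0,r]}W\,d\sigma\int_r^\infty\frac{dt}{\sigma'}
&\leq\Big(W(r)\sigma(r)+2\bar\mu\int_{r_0}^rW\sigma\,\frac{ds}s\Big)\int_r^\infty\frac{dt}{\sigma'}\\
&\leq C_1\cG(r)\Big(W(r)\cV(r)+\frac{2\bar\mu}{\cG(r)}\Big)\leq3\bar\mu C_1.
\end{align*}
By \eqref{eq:Muck}, inequality \eqref{eq:Hardy_line} holds with $A=12\bar\mu C_1$. Lemma \ref{lm:transfer} now gives \eqref{eq:Hardy}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:average}]
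By \eqref{eq:derivatives}, $x^2f''=4D\varrho>0$, so $f$ is convex. (This is Elbert's theorem \cite{Elbert} that $j_\nu$ is concave in $\nu$.) Define $\mu$ by equality in \eqref{eq:hyp}. Jensen's inequality gives
\[
\frac{\log\cV(r)}{\log(r/r_0)}\geq f\left(\frac1{\log(r/r_0)}\int_{r_0}^r\sqrt{\lambda_1(B_t)}\,dt\right).
\]
If $\Lambda_{\rm av}>\lambda_\nu$, it follows that $\cV(r)\geq r^{\nu+\varepsilon}$ for some $\varepsilon>0$ and all large $r$. Both assertions now follow from Theorem \ref{th:main}, the second with $\nu=2$.
\end{proof}

\section{Proof of Proposition \ref{prop:sharp}}

Put $\mu_0=\mu(r_0)$, $k_0=\sqrt{\lambda_{\mu_0}}/r_0$ and $\varepsilon=\frac12\min\{r_0,1/k_0\}$. Extend $\mu$ to $(0,r_0)$ by the constant $\mu_0$. We choose a smooth function $\widetilde\mu$ on $[0,\infty)$ and set
\[
m(t):=t^{n-1}\exp\int_0^t\big(\widetilde\mu(s)-n\big)\frac{ds}s,
\]
subject to three conditions:
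\begin{itemize}
\item[(i)] $\widetilde\mu=n$ near $0$, and $\widetilde\mu\geq1$ on $[0,\varepsilon]$;
\item[(ii)] $\widetilde\mu\geq\mu$ on $[\varepsilon,\infty)$, and $\widetilde\mu(t)\leq\mu(t/2)$ for large $t$;
\item[(iii)] $\int_0^\varepsilon m\leq\varepsilon m(\varepsilon)/(2\mu_0)$.
\end{itemize}
Condition (ii) is obtained by averaging $\mu$ smoothly over $[t/2,t]$. Condition (iii) is obtained by making $\widetilde\mu$ very large on a short interval just to the left of $\varepsilon$.

The metric $dt^2+m(t)^{2/(n-1)}g_{\mathbb S^{n-1}}$ on $\mathbb{R}^n$ is smooth and complete. By (ii), $\int^\infty(\widetilde\mu-\mu)\,dt/t<\infty$. So $|\partial B_r|\asymp m(r)\asymp\cV(r)/r$ for $r\geq r_0$. A rotationally symmetric metric is parabolic exactly when $\int^\infty dt/m=\infty$ (see \cite{Grigoryan}), which here means that \eqref{eq:test} fails. If $\inf\mu>0$, then $m\asymp\cV'$, and so $|B_r|\asymp\cV(r)$.

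It remains to verify \eqref{eq:hyp}. We use a Barta type argument, as in \cite[\S\,4]{CCX}. Fix $r\geq r_0$, and let $\nu=\mu(r)$ and $\kappa=\sqrt{\lambda_\nu}/r\leq k_0$. The function
\[
z(t):=-\frac d{dt}\log\big(t^{1-\nu/2}J_{\nu/2-1}(\kappa t)\big),\qquad0<t<r,
\]
satisfies $z'+(\nu-1)z/t=\kappa^2+z^2$, and $z=O(t)$ near $0$. Hence $z\geq\kappa^2t/\nu$. Define
\[
Z(t):=\begin{cases}2\kappa^2m(t)^{-1}\int_0^tm,&0<t<\varepsilon,\\ z(t),&\varepsilon\leq t<r.\end{cases}
\]
On $(0,\varepsilon)$ the function $m$ is non-decreasing, so $0\leq Z\leq2\kappa^2\varepsilon\leq\kappa$, while $(mZ)'=2\kappa^2m$. At $\varepsilon$, the jump of $Z$ is nonnegative by (iii). On $(\varepsilon,r)$ we have $m'/m\geq(\nu-1)/t$ by (ii). Therefore
\[
(mZ)'\geq(\kappa^2+Z^2)m
\]
on $(0,r)$, in the sense of distributions. For $u\in\Lip_0(B_r)$, integration along each ray gives
\[
0\leq\int_0^r(\partial_tu+Zu)^2m\,dt\leq\int_0^r(\partial_tu)^2m\,dt-\kappa^2\int_0^ru^2m\,dt.
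\]
Thus $\lambda_1(B_r)\geq\kappa^2$. \qed

\begin{proof}[Proof of Corollary \ref{cor:critical}]
Let $e(r)$ be the expression in parentheses in \eqref{eq:Bertrand}. For large $r$, define $\mu(r)$ by $\lambda_{\mu(r)}=j_0^2+J_1(j_0)^{-2}e(r)$. This function is decreasing. At $x=j_0$, the identity $J_0^2+2\sum_{i\geq1}J_i^2=1$ shows that $a_0^2=2J_1(j_0)^2$. By \eqref{eq:derivatives}, the derivative of $f$ with respect to $x^2$ at this point is $a_0^2/2=J_1(j_0)^2$. So $\mu(r)=2+e(r)+O\big((\log r)^{-2}\big)$, and
\[
\cV(r)\asymp r^2\log_1r\cdots\log_{l-1}r\,(\log_lr)^c.
\]
Hence \eqref{eq:test} holds if and only if $c>1$, and in that case $\cG(r)\asymp(\log_lr)^{1-c}$. We conclude by Theorem \ref{th:main} and Proposition \ref{prop:sharp}.
\end{proof}

\section{Examples}

The first example is a Euclidean space with sparse narrow necks. Its hyperbolicity is detected by $\Lambda_{\rm av}$ but not by $\Lambda_*$.

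\begin{example}\label{eg:necks}
Let $r_l=e^{l^2}$ for $l\geq1$. Take a smooth function $w\geq1$, equal to $1$ outside $\bigcup_l[r_l,r_l+1]$, with $\int_{r_l}^{r_l+1}w=lr_l$. Equip $\mathbb{R}^6$ with the metric $dt^2+m(t)^{2/5}g_{\mathbb S^5}$, where $m=t^5/w$, and let $\rho=t$. Then
\[
\Lambda_*=0,\qquad\Lambda_{\rm av}\geq6>j_0^2.
\]
\end{example}

\begin{proof}
We have $\int_0^{r_l}m\asymp r_l^6$ and $\int_{r_l}^{r_l+1}dt/m\asymp lr_l^{-4}$. The test function used for \eqref{eq:test_function} gives $\lambda_1(B_{r_l+1})\lesssim1/(lr_l^2)$. So $\Lambda_*=0$.

If $l^2r_l\leq r\leq r_{l+1}$ and $0<s<r$, then
\[
\int_0^sm\,dt\int_s^r\frac{dt}m\leq\frac{s^2}{24}+C\sum_{i\leq l}ir_i^2\leq\Big(\frac1{24}+\frac C{l^2}\Big)r^2.
\]
Applying \eqref{eq:Muck} along each ray, we get $r^2\lambda_1(B_r)\geq6-o(1)$ for these radii. The remaining set $\bigcup_l[r_l,l^2r_l]$ has logarithmic density zero. Hence $\Lambda_{\rm av}\geq6$.
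\end{proof}

\begin{example}\label{eg:Hardy}
Let $\mu$ be non-increasing and satisfy \eqref{eq:test}. On the manifold given by Proposition \ref{prop:sharp}, inequality \eqref{eq:Hardy} fails for every $C$ if $W$ is multiplied by a positive function that tends to infinity.
\end{example}

\begin{proof}
For $r\geq r_0$, let $u=\big(\cG(\max\{\rho,r\})-\frac12\cG(r)\big)_+\in\Lip_0(M)$. Since $|\partial B_t|\asymp1/|\cG'(t)|$, the substitution $s=\cG(t)$ gives
\[
\int_M|\nabla u|^2dV\asymp\cG(r)\asymp\int_{M\setminus B_r}W(\rho)u^2dV,
\]
uniformly in $r$. The assertion follows on letting $r\to\infty$.
\end{proof}

\end{document}
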